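# Homogenisation of quasistatic crack growth in random cohesive composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit of quasistatic crack growth, with no prescribed crack path, in stationary ergodic composites whose phases obey concave cohesive laws with an activation energy. In general the limit is not the evolution associated with the Γ-limit of the energies. Each point of the crack acquires the cohesive law of the microscopic surface that is optimal at the moment of its creation, and keeps this law unless its opening later undergoes a large jump. Under an explicit condition on the laws, independent of the geometry and of the contrast, the limit solves a closed rate-independent system with one additional internal variable, given by a cell formula.

## 1. Introduction

A cohesive composite with grains of size $\varepsilon$ is described by an energy of the form
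$$\frac12\int_B\mathbb A\big(\tfrac x\varepsilon\big)\nabla u\cdot\nabla u\,dx+\sum_{i=1}^m\int_{\{\gamma>0\}}b_i\big(\tfrac x\varepsilon\big)\,g_i(\gamma)\,d\mathcal H^{d-1},\qquad |[u]|\le\gamma,\tag{1.1}$$
where

- $B\subset\mathbb R^d$ is the body, $u$ is the displacement, and $[u]$ is its jump;
- $\gamma(x)$ is the largest opening reached so far at $x$, and $\{\gamma>0\}$ is the crack;
- $g=(g_1,\dots,g_m)$ are the cohesive laws of the phases;
- $\mathbb A$ and $b=(b_1,\dots,b_m)$ are periodic or random coefficients, for instance $b_i$ may be the characteristic function of the $i$-th phase.

In the variational theory of fracture [4, 14] a quasistatic evolution obeys three rules. The variable $\gamma$ does not decrease, the current state minimises the energy among the accessible ones, and the energy changes by the work of the loads.

The static homogenisation of such energies is well understood. See [6, 7, 8] for laws with $g_i(0+)>0$, and [10, 11] for laws comparable with $s\wedge1$. Dal Maso and Donati [10] present their theorem as a first step towards the limit of crack growth as $\varepsilon\to0$. They leave open the second step of the scheme of [17], the construction of joint recovery sequences.

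In this paper we study the limit of the evolutions for concave laws with an activation energy, that is, with $g_i(0+)>0$. Let $\varphi(a,\nu)$ be the homogenised surface tension of the weight $a\cdot b$. It is a concave function of $a\in(0,\infty)^m$, and the static Γ-limit has surface density $g_{\rm hom}(s,\nu)=\varphi(g(s),\nu)$. We show that the evolution sees a different law. If a point $x$ of the crack, with normal $\nu(x)$, is created with opening $\beta(x)\ge0$, then its law is
$$s\mapsto p(x)\cdot g(s),\qquad p(x)\in\partial\varphi\big(g(\beta(x)+),\nu(x)\big),\tag{1.2}$$
where $\partial\varphi$ is the superdifferential with respect to $a$. The number $p_i(x)$ is the microscopic area cut through the $i$-th phase per unit of macroscopic area. Our results are the following (Theorems 6.1 and 6.2, Proposition 6.4).

1. For arbitrary laws the evolutions converge, up to a subsequence and together with their energies. The law (1.2) holds at $x$ as long as the opening at $x$ has made no large jump after its creation. The meaning of "large" is explicit (Definition 3.5).

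2. Suppose that
$$\frac{g_i(\zeta+\Delta)}{g_i(\zeta+)}<1+\frac{g_j(\Delta)}{g_j(\zeta+)}\qquad\text{for all }i,j,\ \zeta\ge0,\ \Delta>0.\tag{1.3}$$
Then no jump is large, and the limit is a globally stable evolution with energy balance for a closed model in the variables $(u,\gamma,p)$. Condition (1.3) holds, for example, whenever $\sup g_i<2g_i(0+)$ for every $i$. Up to the case of equality, it is necessary for the first microscopic path to remain the cheapest one in every microstructure (Remark 3.7).

3. Some additional memory is unavoidable. There is a periodic laminate whose effective toughness is $5$ in a short bar and $4$ in a long one.

The main difficulty is that the limit of the stability condition depends on the microscopic shape of the existing crack. We prove that the crack is created as a single, almost minimal surface. We then prove that a part of this surface can avoid further opening only if it is bypassed by a new crack of comparable weighted area (Lemma 5.2). This inequality controls both the cost of transferring the jump of a competitor to the surface and the energy that a detour can save. A Gronwall argument then shows that no detour appears.

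For brittle composites, Giacomini and Ponsiglione [15] proved that homogenisation and quasistatic evolution commute. We use their idea of studying the Γ-limit of the energies with a pre-existing crack, as well as the choice of level sets of Francfort and Larsen [13].

Cohesive evolutions were first constructed on a prescribed path [12]. With a free path they were constructed by Crismale and Friedrich [9], for a homogeneous material with an activation energy. We follow the order of their argument: a weak form of stability, then the energy balance, and only afterwards the strong form of stability. The analysis of the crack from the time of its first appearance is also theirs. In their setting the optimal microscopic crack is flat and the limit law is the original one.

Barchiesi [2] found a brittle composite with soft inclusions in which a path selected at small opening persists at large opening. He observed that Γ-convergence misses the resulting toughening, and that an effective model has to account for microscopic irreversibility. Formula (1.2) gives such a model for (1.1). A related lack of commutation for damage is studied in [5]. Describing optimal paths through derivatives with respect to the weights is a familiar device in first-passage percolation [3, 16].

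Two questions are not settled here. We do not identify the law at a point after a large jump. We also do not treat laws without activation energy, such as those of [10, 11].

Section 2 collects notation and known results. Section 3 introduces the microscopic and the homogenised evolutions. Section 4 contains a compactness theorem, and Section 5 identifies the cohesive law of the limit. The homogenisation theorems and the example are in Section 6.

## 2. Notation and preliminaries

(a) We fix integers $d\ge2$ and $k,m\ge1$, and write $\mathcal H$ for $\mathcal H^{d-1}$. The symbols $s\wedge t$, $s\vee t$, $s^+$, and $f(s+)$ denote minimum, maximum, positive part, and right limit. The letters $c$ and $C$ denote positive constants that may change from line to line.

(b) $Q_\nu(x,r)$ is an open cube with centre $x$, side $r$, and two faces orthogonal to $\nu$. The reduced boundary of $F$ is $\partial^*F$. Rectifiable means countably $(d-1)$-rectifiable.

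(c) For a bounded open set $V$ we set $\mathcal X(V):=SBV^2(V;\mathbb R^k)\cap L^\infty(V;\mathbb R^k)$; see [1]. The function $|[v]|$ is extended by zero outside the jump set $J_v$.

(d) We write $v_n\rightharpoonup v$ in $\mathcal X(V)$ if $v_n\to v$ in $L^1$ and $\|v_n\|_\infty+\|\nabla v_n\|_2+\mathcal H(J_{v_n})$ is bounded. By Ambrosio's theorem, this bound alone gives a convergent subsequence.

(e) For vector-valued functions, $\mathbb A\nabla u\cdot\nabla v$ denotes the sum over the $k$ components. The case $k=1$ is antiplane shear.

We use the following case of the compactness and identification theorems of Cagnetti, Dal Maso, Scardia, and Zeppieri.

**Theorem 2.1** ([7, Section 3]). *Let $A$ be a bounded open set. Let $\mathbb A_n$ be symmetric Borel matrix fields, uniformly bounded and elliptic, whose Dirichlet integrals on $H^1$ Γ-converge to that of $\mathbb A_\infty$ on every open subset of $A$. Let $\kappa_n(x,s)$, $x\in A$, $s>0$, be Borel functions lying between two positive constants, non-decreasing and equi-Lipschitz in $s$.*

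*Then there are a subsequence and a Borel function $\kappa(x,s,\nu)$, non-decreasing in $s$ and even in $\nu$, such that for every open $V\subset A$ and all $\lambda,\lambda'>0$ the functionals*
$$\lambda\int_V\mathbb A_n\nabla v\cdot\nabla v\,dx+\lambda'\int_{J_v\cap V}\kappa_n(x,|[v]|)\,d\mathcal H$$
*Γ-converge, for the convergence in measure, to the functional with integrands $\mathbb A_\infty$ and $\kappa(x,|[v]|,\nu_v)$.*

One subsequence serves for all $\lambda,\lambda'$ because in [7] the two limit integrands are given by separate cell formulas.

**Remark 2.2.** We shall use three consequences.

(i) If $v_n\rightharpoonup v$ in $\mathcal X(V)$, the liminf inequality holds for the volume term and for the surface term separately. To see this, let $\lambda'$ or $\lambda$ tend to zero.

(ii) Every $v\in\mathcal X(V)$ is the limit of a sequence $v_n\rightharpoonup v$ along which both terms converge. By projection, the values of $v_n$ can be taken in the closed convex hull of the range of $v$.

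(iii) The limit functional is lower semicontinuous.

## 3. Integrands and evolutions

We fix constants $0<c_1\le c_2$. The symmetric matrix field $\mathbb A$ and the weights $b_i\ge0$ are Borel functions on $\mathbb R^d$ with
$$c_1\,{\rm Id}\le\mathbb A\le c_2\,{\rm Id},\qquad c_1\le b_1+\dots+b_m\le c_2.\tag{3.1}$$
Each law $g_i$ satisfies $g_i(0)=0<g_i(0+)$, and on $(0,\infty)$ it is concave, non-decreasing, bounded, and Lipschitz. We set
$$G_\varepsilon(s):=b(x/\varepsilon)\cdot g(s),$$
leaving the dependence on $x$ implicit. Thus $c\le G_\varepsilon(s)\le C$ for $s>0$.

**Definition 3.1.** The pair $(\mathbb A,b)$ is *homogenisable* if the following two conditions hold.

- The Dirichlet integrals of $\mathbb A(x/\varepsilon)$ Γ-converge to that of a constant matrix $\mathbb A_{\rm hom}$.
- For all $a\in(0,\infty)^m$, $\nu\in\mathbb S^{d-1}$, and $x\in\mathbb R^d$ the limit
$$\varphi(a,\nu):=\lim_{r\to\infty}r^{1-d}\inf_F\int_{\partial^*F\cap Q_\nu(rx,r)}a\cdot b\,d\mathcal H\tag{3.2}$$
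exists and does not depend on $x$. Here $F$ ranges over the sets of finite perimeter that agree with $\{y:(y-rx)\cdot\nu>0\}$ near the boundary of the cube.

Throughout Sections 3–5 we assume that $(\mathbb A,b)$ is homogenisable. By the homogenisation theorem of [7], if $\varepsilon_n\to0$ and $\kappa_n=a\cdot b(x/\varepsilon_n)$, then $\kappa=\varphi(a,\nu)$ in Theorem 2.1.

The function $\varphi(\cdot,\nu)$ is concave, non-decreasing, and positively one-homogeneous. Its superdifferential is
$$\partial\varphi(a,\nu)=\{p\in\mathbb R^m:\ p\cdot a=\varphi(a,\nu),\ \ p\cdot a'\ge\varphi(a',\nu)\text{ for all }a'\in(0,\infty)^m\}.$$
We set $g_{\rm hom}(s,\nu):=\varphi(g(s),\nu)$ for $s>0$. This is the surface density of the static Γ-limit, by the coarea formula and the inequality $g(s')\ge\frac{s'}{s}g(s)$ for $s'\le s$.

We now describe the loading. Let $B\subset A$ be bounded open sets such that $A$, $B$, and $U:=A\setminus\overline B$ have Lipschitz boundary. We fix
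$$w\in W^{1,1}(0,T;H^1(A;\mathbb R^k)),\qquad w(0)=0,\qquad \|w(t)\|_\infty\le M,$$
and set $\mathcal A(t):=\{v\in\mathcal X(A):v=w(t)\text{ in }U\}$.

A *damage field* is a Borel function $\gamma\colon A\to[0,\infty)$ such that $\{\gamma>0\}$ is a rectifiable subset of $\overline B$ of finite measure. We define
$$\langle u,v\rangle_\varepsilon:=\int_B\mathbb A\big(\tfrac x\varepsilon\big)\nabla u\cdot\nabla v\,dx,\qquad W_\varepsilon(u):=\tfrac12\langle u,u\rangle_\varepsilon,\qquad\mathcal E_\varepsilon(u,\gamma):=W_\varepsilon(u)+\int_AG_\varepsilon(\gamma)\,d\mathcal H.$$
The symbols $\langle\cdot,\cdot\rangle$ and $W$ refer to $\mathbb A_{\rm hom}$.

With Borel weights $\mathcal E_\varepsilon$ need not be lower semicontinuous, so we allow a tolerance, as in [17].

**Definition 3.2.** Let $\eta\ge0$. An *$\eta$-evolution* for $\mathcal E_\varepsilon$ consists of damage fields $\gamma(t)$ and of functions $u(t)\in\mathcal A(t)$, with $\|u(t)\|_\infty\le3M$ and $t\mapsto\nabla u(t)$ measurable, such that for every $t\in[0,T]$:

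- **(E1)** $\gamma(0)=0$, $\gamma$ is non-decreasing in time, and $|[u(t)]|\le\gamma(t)$ $\mathcal H$-a.e.;
- **(E2)** $\mathcal E_\varepsilon(u(t),\gamma(t))\le\mathcal E_\varepsilon(v,\gamma(t)\vee|[v]|)+\eta$ for every $v\in\mathcal A(t)$;
- **(E3)** $\mathcal E_\varepsilon(u(t),\gamma(t))\le\int_0^t\langle u,\dot w\rangle_\varepsilon\,ds+\eta$.

Exact evolutions correspond to $\eta=0$. The next proof shows that the usual time-discrete solutions are also included, with no relation between the time step and $\varepsilon$.

**Proposition 3.3.** *For all $\varepsilon,\eta>0$ there exists an $\eta$-evolution.*

*Proof.* Take $0=t_0<\dots<t_N=T$ and $\eta'\in(0,1)$, and set $u_0=0$, $\gamma_0=0$. Let $u_l$ minimise $v\mapsto\mathcal E_\varepsilon(v,\gamma_{l-1}\vee|[v]|)$ on $\mathcal A(t_l)$ up to $\eta'$. By projection we may assume $|u_l|\le M$. Put $\gamma_l:=\gamma_{l-1}\vee|[u_l]|$. Comparison with $w(t_l)$ gives $\|\nabla u_l\|_2\le C$.

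For $t\in[t_l,t_{l+1})$, and for $t=T$ when $l=N$, set $u(t):=u_l+w(t)-w(t_l)$ and $\gamma(t):=\gamma_l$. On each interval the energy changes exactly by the work, and at each node it increases by at most $\eta'$. So (E3) holds with error $N\eta'$.

At the nodes, (E2) holds with error $\eta'$. At other times it suffices to consider competitors with $W_\varepsilon(v)\le W_\varepsilon(u(t))$. Adding $w(t_l)-w(t)$ to them gives (E2) with error $\eta'+C\int_{t_l}^{t_{l+1}}\|\dot w\|_{H^1}ds$. ∎

Suppose that $\gamma(t)$ are damage fields, non-decreasing in $t$ at every point. We set $K(t):=\{\gamma(t)>0\}$ and $K:=K(T)$, and we fix a Borel unit normal $\nu_K$. The *opening at birth* of $x\in K$ is
$$\beta(x):=\inf\{\gamma(t,x):t\in[0,T],\ \gamma(t,x)>0\}.$$

**Definition 3.4.** A *homogenised evolution* is a triple $(u,\gamma,p)$, where $u(t)\in\mathcal A(t)$ and $\gamma(t)$ satisfy (E1), and $p\colon K\to\mathbb R^m$ is a Borel function independent of time, such that:

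- **(H1)** $p(x)\in\partial\varphi\big(g(\beta(x)+),\nu_K(x)\big)$ for $\mathcal H$-a.e. $x\in K$;
- **(H2)** for every $t$ and every $v\in\mathcal A(t)$,
$$W(u(t))\le W(v)+\int_{K(t)}p\cdot\big(g(\gamma(t)\vee|[v]|)-g(\gamma(t))\big)\,d\mathcal H+\int_{J_v\setminus K(t)}g_{\rm hom}(|[v]|,\nu_v)\,d\mathcal H;$$
- **(H3)** for every $t$,
$$W(u(t))+\int_{K(t)}p\cdot g(\gamma(t))\,d\mathcal H=\int_0^t\langle u,\dot w\rangle\,ds.$$

It remains to say which jumps of the opening are large. For $\zeta\ge0$ and $0\le s\le s'$ let
$$q(\zeta,s,s'):=\max_i\frac{g_i(s'+)-g_i(s+)}{g_i(\zeta+)}\Big/\min_j\frac{g_j((s'-s)+)}{g_j(\zeta+)}.\tag{3.3}$$
This function is continuous and vanishes for $s=s'$.

**Definition 3.5.** Let $x\in K(t)$, and let $R(t,x)$ be the closure of $\{\gamma(\tau,x):\tau\le t\}\setminus\{0\}$. A *gap* is a bounded component $(s,s')$ of $\mathbb R\setminus R(t,x)$, that is, a jump of the opening after birth. The gap is *large* if $q(\beta(x),s,s')\ge1$. The point $x$ is *regular up to time $t$* if $R(t,x)$ has no large gap.

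The laws are *compatible* if (1.3) holds. By concavity this means that $q(\zeta,s,s')<1$ whenever $\zeta\le s\le s'$. In that case every point is regular.

**Lemma 3.6.** *If $\zeta\le s\le s'$ and $q(\zeta,s,s')\ge1$, then $s'-s>\zeta$, and $g_i(s')-g_i(s+)\ge g_i(\zeta+)$ for some $i$. The laws are compatible in each of the following cases:*

*(a) $\sup g_i<2g_i(0+)$ for every $i$;*

*(b) for some law $g_0$ and some $\lambda_i>0$, the functions $g_i/\lambda_i$ are sufficiently close to $g_0$ in the uniform norm.*

*Proof.* Let $\Delta:=s'-s$. If $0<\Delta\le\zeta$, concavity gives
$$g_i(s')-g_i(s)\le\tfrac\Delta\zeta\big(g_i(\zeta)-g_i(0+)\big)<\tfrac\Delta\zeta g_i(\zeta),\qquad g_j(\Delta)\ge\tfrac\Delta\zeta g_j(\zeta),$$
so $q<1$. If $\Delta>\zeta$, the minimum in (3.3) is at least one. This proves the first assertion, and (a) follows.

If $g_i=\lambda_ig_0$ for every $i$, then $q\le1-g_0(0+)/\sup g_0$. Case (b) follows because a small uniform change of the laws produces a small uniform change of $q$. ∎

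**Remark 3.7.** Suppose that the inequality in (1.3) is strictly reversed for some $i,j,\zeta,\Delta$. Consider the laminate whose layers carry alternately the laws $g_i/g_i(\zeta+)$ and $(1+\eta)g_j/g_j(\zeta+)$, with $\eta>0$ small. At opening $\zeta$, a crack parallel to the layers is cheapest in a layer of the first kind. Opening it further by $\Delta$ costs more than creating a second crack, with opening $\Delta$, in the adjacent layer.

## 4. A compactness result

From now on $\varepsilon_n\to0$, $\eta_n\to0$, and $(u_n,\gamma_n)$ is an $\eta_n$-evolution for $\mathcal E_{\varepsilon_n}$. We use the index $n$ in place of $\varepsilon_n$, and we set $b_n:=b(\cdot/\varepsilon_n)$ and $K_n(t):=\{\gamma_n(t)>0\}$.

**Theorem 4.1.** *There are a subsequence, a countable dense set $I\subset[0,T]$ containing $0$ and $T$, functions $u(t)\in\mathcal A(t)$, and damage fields*
$$\gamma(t)=\sup\{|[u(s)]|:s\in I,\ s\le t\}\tag{4.1}$$
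*satisfying (E1), such that $u_n(t)\rightharpoonup u(t)$ in $\mathcal X(A)$ for $t\in I$. Moreover, for every $t\in[0,T]$ there are Borel functions $\psi(t)$ and $\vartheta(t)$ on $K$ such that*
$$\nabla u_n(t)\rightharpoonup\nabla u(t)\ \text{ in }L^2,\qquad W_n(u_n(t))\to W(u(t)),\tag{4.2}$$
$$G_n(\gamma_n(t))\,\mathcal H\overset{*}{\rightharpoonup}\psi(t)\,\mathcal H\llcorner K,\qquad b_n\,\mathcal H\llcorner K_n(t)\overset{*}{\rightharpoonup}\vartheta(t)\,\mathcal H\llcorner K\quad\text{on }\overline A,\tag{4.3}$$
$$W(u(t))+\int_K\psi(t)\,d\mathcal H=\int_0^t\langle u,\dot w\rangle\,ds.\tag{4.4}$$

We first choose the subsequence. Testing (E2) with $w(t)$ bounds $\|\nabla u_n(t)\|_2$. Then (E3) bounds $\Psi_n(t):=\int G_n(\gamma_n(t))\,d\mathcal H$, and hence $\mathcal H(K_n(T))$.

The measures on the left in (4.3) increase with $t$. By Helly's theorem we may assume that they converge for every $t$, to measures $\mu(t)$ and $\pi(t)$. Since a new crack costs at least $c$ per unit area,
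$$|\pi(t)-\pi(s)|\le C\big(\mu(t)-\mu(s)\big)\quad\text{for }s\le t.\tag{4.5}$$

Let $I$ be a countable dense set containing $0$, $T$, and the discontinuity points of $\Psi(t):=\mu(t)(\overline A)$. We may assume that for $t\in I$ we have $u_n(t)\rightharpoonup u(t)$ in $\mathcal X(A)$ and $|\nabla u_n(t)|\rightharpoonup f_t$ in $L^2(A)$. We define $\gamma$ by (4.1).

For $t\in I$ and $1/\delta\in\mathbb N$ we apply Theorem 2.1 to the matrix fields equal to $\mathbb A(x/\varepsilon_n)$ in $B$ and to ${\rm Id}$ elsewhere, and to
$$\kappa_n^{t,\delta}(x,s):=\begin{cases}\delta+\big(G_n(s)-G_n(\gamma_n(t))\big)^+&\text{in }A\cap\overline B,\\ 1/\delta&\text{in }U.\end{cases}$$
A diagonal argument gives limit densities $h^{t,\delta}$ along one subsequence. We set
$$h^t:=\limsup_{\delta\to0}h^{t,\delta},\qquad h^t(x,0,\nu):=0,\qquad\mathcal D^t(v):=\int_{J_v}h^t(x,|[v]|,\nu_v)\,d\mathcal H.$$
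Thus $h^t$ is the limit cost of an opening, given the damage present at time $t$.

**Lemma 4.2.** *Let $\Sigma\subset A\cap\overline B$ be rectifiable. For $\mathcal H$-a.e. $x\in\Sigma$ and every $s>0$,*
$$h^{t,\delta}(x,s,\nu_\Sigma(x))\le g_{\rm hom}(s,\nu_\Sigma(x))+C\delta.$$

*Proof.* By monotonicity it suffices to consider rational $s$. Let $a:=g(s)+(\delta/c_1)(1,\dots,1)$. Then $\varphi(a,\nu)\le g_{\rm hom}(s,\nu)+C\delta$, and $\kappa_n^{t,\delta}(\cdot,s')\le a\cdot b_n$ in $B$ for $s'\le s$.

Let $V\subset B$ be open and let $F$ have finite perimeter. Apply Remark 2.2(ii) to $s\chi_Fe_1$ and to the weights $a\cdot b_n$. The jumps of the resulting sequence do not exceed $s$, so Remark 2.2(i) gives
$$\int_{\partial^*F\cap V}h^{t,\delta}(x,s,\nu_F)\,d\mathcal H\le\int_{\partial^*F\cap V}\varphi(a,\nu_F)\,d\mathcal H.\tag{4.6}$$
Since $F$ and $V$ are arbitrary, the claim follows on $\Sigma\cap B$.

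Next let $V\subset A$ be a cylinder in which $B$ is a Lipschitz subgraph. Apply (4.6), in $V\cap B$, to small downward translations of this subgraph. The right-hand side does not depend on the translation. By Remark 2.2(iii), (4.6) holds for $F=B$ in $V$. This gives the claim on $\Sigma\cap\partial B$. ∎

**Lemma 4.3.** *For $t\in I$ and $v\in\mathcal A(t)$,*
$$W(u(t))\le\liminf_nW_n(u_n(t))\le\limsup_nW_n(u_n(t))\le W(v)+\mathcal D^t(v).$$

*Proof.* The first inequality is Remark 2.2(i). Fix $\delta$ and let $v_n\rightharpoonup v$ be given by Remark 2.2(ii) for $\kappa_n^{t,\delta}$. By Remark 2.2(i) the volume integrals converge on $B$ and on $U$ separately. Hence $z_n:=v_n-w(t)$ and $\nabla z_n$ tend to zero in $L^2(U)$. By Lemma 4.2 the limit of the surface integrals is at most $C\mathcal H(J_v)$. Therefore $\limsup_n\mathcal H(J_{z_n}\cap U)\le C_v\delta$, where $C_v$ depends on $v$ but not on $\delta$.

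Extend $z_n|_U$ to $\tilde z_n\in\mathcal X(A)$ by local Lipschitz reflections and a partition of unity. Then $\|\nabla\tilde z_n\|_2\to0$ and $\limsup_n\mathcal H(J_{\tilde z_n})\le C_v\delta$. Testing (E2) with $v_n-\tilde z_n\in\mathcal A(t)$ gives
$$\limsup_nW_n(u_n(t))\le W(v)+\int_{J_v}h^{t,\delta}(x,|[v]|,\nu_v)\,d\mathcal H+C_v\delta.$$
We let $\delta\to0$, using Fatou's lemma and the bound of Lemma 4.2. ∎

**Lemma 4.4.** *For $s\le t$ in $I$,*
$$h^s(\cdot,|[u(t)]|,\nu_{u(t)})\,\mathcal H\llcorner J_{u(t)}\le\mu(t)-\mu(s),\qquad c\,\mathcal H\llcorner J_{u(t)}\le\mu(t).$$
*In particular $\mathcal D^t(u(t))=0$ and $\mathcal H(K)<\infty$.*

*Proof.* On $J_{u_n(t)}$ we have $\kappa_n^{s,\delta}(\cdot,|[u_n(t)]|)\le\delta+G_n(\gamma_n(t))-G_n(\gamma_n(s))$. Remark 2.2(i) gives, for every open $V\subset A$,
$$\int_{J_{u(t)}\cap V}h^{s,\delta}(x,|[u(t)]|,\nu_{u(t)})\,d\mathcal H\le\big(\mu(t)-\mu(s)+C\delta\mu(T)\big)(\overline V).$$
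This yields an inequality between measures. We pass to the densities with respect to $\mathcal H\llcorner J_{u(t)}$ and let $\delta\to0$. The second inequality follows in the same way from the lower semicontinuity of the measure of the jump set. ∎

**Lemma 4.5.** *For $0\le s\le t\le T$,*
$$\|\nabla u_n(t)-\nabla u_n(s)\|_2^2\le C\big(\Psi_n(t)-\Psi_n(s)+\|w(t)-w(s)\|_{H^1}+\eta_n\big).$$

*Proof.* Let $z:=u_n(s)+w(t)-w(s)$. The jump of $\frac12(u_n(t)+z)$ is at most $\gamma_n(t)$. By (E2) and the parallelogram identity,
$$\tfrac14W_n(u_n(t)-z)\le\tfrac12\big(W_n(z)-W_n(u_n(t))\big)+\eta_n.$$
Testing (E2) at time $s$ with $u_n(t)+w(s)-w(t)$ gives
$$W_n(z)-W_n(u_n(t))\le\Psi_n(t)-\Psi_n(s)+C\|w(t)-w(s)\|_{H^1}+\eta_n.\qquad∎$$

*Proof of Theorem 4.1.* Let $t\in I$. Lemmas 4.3 and 4.4 with $v=u(t)$ give (4.2). For smooth $\phi$ and $\lambda\in\mathbb R$ we have $W(u(t)+\lambda\phi)\le\liminf_nW_n(u_n(t)+\lambda\phi)$. Expanding, and letting $\lambda\to0$ from both sides, we get
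$$\langle u_n(t),\phi\rangle_n\to\langle u(t),\phi\rangle.\tag{4.7}$$
By density this holds for all $\phi\in H^1$.

For $t\notin I$ we let $u(t)$ be a limit in $\mathcal X(A)$ of $u(s_l)$, with $s_l\in I$ and $s_l\uparrow t$. The jump parts of $Du(s_l)$ converge weakly$^*$, and their variations are bounded by $\gamma(t)\mathcal H\llcorner K$. Hence $|[u(t)]|\le\gamma(t)$. Since $\Psi$ is continuous at $t$, Lemma 4.5 extends (4.2) and (4.7) to $t$. It also shows that $\nabla u$ is continuous at $t$ with values in $L^2$. Passing to the limit in (E3) we obtain
$$W(u(t))+\Psi(t)\le\int_0^t\langle u,\dot w\rangle\,ds\quad\text{for every }t.\tag{4.8}$$

Let $\mathcal P_l$ be increasing finite sets, containing $0$ and $T$, whose union is $I$. For $\tau\in\mathcal P_l\setminus\{0\}$ let $\hat\tau$ be the preceding point of $\mathcal P_l$. We apply Lemma 4.3 at time $\hat\tau$ with $v=u(\tau)-w(\tau)+w(\hat\tau)$, and sum over $0<\tau\le t$, where $t\in\mathcal P_l$. Since $W(u(0))=0$, we get
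$$\sum_\tau\int_{\hat\tau}^\tau\langle u(\tau),\dot w(s)\rangle\,ds\le W(u(t))+\sum_\tau\mathcal D^{\hat\tau}(u(\tau))+\sum_\tau W\big(w(\tau)-w(\hat\tau)\big).$$
As $l\to\infty$ the left-hand side tends to $\int_0^t\langle u,\dot w\rangle\,ds$, and the last sum tends to zero. By Lemma 4.4 the middle sum is at most $\Psi(t)$. Comparison with (4.8) shows that this sum tends to $\Psi(t)$ and that (4.8) is an equality. The equality extends to $t\notin I$ by continuity.

Take $t=T$. By Lemma 4.4 the measures $\sum_\tau h^{\hat\tau}(\cdot,|[u(\tau)]|,\nu_K)\,\mathcal H\llcorner K$ lie below $\mu(T)$, and their masses converge to its mass. So $\mu(T)\ll\mathcal H\llcorner K$. Together with (4.5), this gives (4.3) and (4.4). ∎

The last step gives one more piece of information. Along a subsequence of the partitions, for $\mathcal H$-a.e. $x\in K$,
$$X_l(x):=\sum_{\tau\in\mathcal P_l\setminus\{0\}}\Big(\psi(\tau,x)-\psi(\hat\tau,x)-h^{\hat\tau}\big(x,|[u(\tau)](x)|,\nu_K(x)\big)\Big)\longrightarrow0,\tag{4.9}$$
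and every term of the sum is non-negative.

## 5. The cohesive law of the limit

In this section we prove the following result.

**Theorem 5.1.** *There is a Borel function $p\colon K\to\mathbb R^m$ satisfying (H1) such that, for $\mathcal H$-a.e. $x\in K$ and every $t\in I$, the following holds. If $x\notin K(t)$, then $\psi(t,x)=0$. If $x\in K(t)$ is regular up to time $t$, then at $x$*
$$\vartheta(t)=p,\qquad\psi(t)=p\cdot g(\gamma(t)),\qquad h^t(x,s,\nu_K)\le p\cdot\big(g(\gamma(t)\vee s)-g(\gamma(t))\big)\quad\text{for all }s\ge0.$$

We fix $x\in K$ with the properties below, for all $t\in I$, $1/\delta\in\mathbb N$, and rational $s>0$. They hold $\mathcal H$-a.e.

- $K$ has an approximate tangent plane at $x$, with normal $\nu:=\nu_K(x)$.
- The one-sided traces $u^\pm(t)$ exist at $x$.
- With respect to $\mathcal H\llcorner K$, the point $x$ is a Lebesgue point of $u^\pm(t)$, $\psi(t)$, $\vartheta(t)$, and $h^{t,\delta}(\cdot,s,\nu_K)$.
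- $r^{1-d}\int_{Q_r}f_t\,dy\to0$ as $r\to0$, where $Q_r:=Q_\nu(x,r)$.
- Lemma 4.2 and (4.9) hold at $x$.

We omit the arguments $x$ and $\nu$ from all limit quantities, and we put $\zeta(t):=|[u(t)](x)|$. Thus $\gamma(t)\le6M$ is now a number, while $\gamma_n(t)$ is still a function. Constants may depend on $x$, but not on $n$, $r$, $l$, or the time.

We use only radii with $\mu(T)(\partial Q_r)=0$, and we set $\sigma:=r^{1-d}\mathcal H\llcorner Q_r$. For quantities depending on $n$ and $r$ we write
$$\overline{\lim}:=\limsup_{r\to0}\,\limsup_{n\to\infty},\qquad\alpha\preceq\alpha'\ \text{ if }\ \overline{\lim}\,(\alpha-\alpha')\le0,$$
and $\alpha\simeq\alpha'$ if both inequalities hold. By (4.3), for $t\in I$ and $a\in\mathbb R^m$,
$$\int G_n(\gamma_n(t))\,d\sigma\simeq\psi(t),\qquad\int_{K_n(t)}a\cdot b_n\,d\sigma\simeq a\cdot\vartheta(t),\qquad\sigma(K_n(T))\preceq C.\tag{5.1}$$

Let $Q_r^+$ be the half of $Q_r$ into which $\nu$ points. We say that functions $z=z_{n,r}\in BV(Q_r;[0,1])$ *approach the half-cube* if $r^{-d}\int_{Q_r}|z-\chi_{Q_r^+}|\,dy\simeq0$. In that case
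$$r^{1-d}\int_{Q_r}a\cdot b_n\,d|Dz|\succeq\varphi(a)\qquad\text{for all }a\in(0,\infty)^m.\tag{5.2}$$
Indeed, for characteristic functions we first apply Remark 2.2(i) at fixed $r$. We then rescale to the unit cube and use the lower semicontinuity of $F\mapsto\int_{\partial^*F}\varphi(a,\nu_F)\,d\mathcal H$. The general case follows from the coarea formula and Fatou's lemma.

For $t\in I$ with $\zeta(t)>0$ we define
$$e_t:=[u(t)](x)/\zeta(t),\qquad v_t:=\big((u_n(t)-u^-(t,x))\cdot e_t\big)^+\wedge\zeta(t).$$
These scalar functions have the following properties:
$$v_t/\zeta(t)\text{ approaches the half-cube},\qquad r^{1-d}\int_{Q_r}|\nabla v_t|\,dy\simeq0,\qquad|[v_t]|\le\gamma_n(t).\tag{5.3}$$

Now fix $l$ and put $\xi:=X_l(x)+1/l$. Let $t_0$ be the first point of $\mathcal P_l$ with $\gamma(t_0)>0$. Choose $t'\in I$ with $t'\le t_0$ such that $\zeta:=\zeta(t')$ is positive and larger than $\gamma(t_0)-1/l$. Since $\zeta(\tau)=0$ at all earlier points of $\mathcal P_l$, (4.9) and Lemma 4.2 give
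$$\psi(t_0)\le g_{\rm hom}(\gamma(t_0))+X_l\le g_{\rm hom}(\zeta)+C\xi.\tag{5.4}$$
The first lemma shows that at time $t_0$ the microscopic crack is essentially one almost minimal surface.

**Lemma 5.2 (the first surface and its bypasses).** *There are sets $E=E_{n,r}\subset Q_r$, with perimeter bounded in $n$ for each $r$, such that*
$$\{v_{t'}>2\zeta/3\}\subset E\subset\{v_{t'}>\zeta/3\}\tag{5.5}$$
*and such that $S:=\partial^*E\cap K_n(t_0)$ satisfies*
$$\sigma(\partial^*E\setminus S)\simeq0,\qquad\sigma(K_n(t_0)\setminus S)\preceq C\xi,\tag{5.6}$$
$$\int_{K_n(t_0)}G_n(\zeta)\,d\sigma\preceq g_{\rm hom}(\zeta)+C\xi,\qquad\int_S\big(G_n(\gamma(t_0))-G_n(\gamma_n(t_0))\big)^+d\sigma\preceq C\xi.\tag{5.7}$$
*Moreover, for $t\in I$ with $t\ge t_0$, and for $0<\Delta\le\gamma(t)$,*
$$\int_SG_n(\zeta)\,\big[(\gamma(t)-\gamma_n(t))^+\wedge\Delta\big]\,d\sigma\preceq\int_{K_n(t)\setminus S}G_n(\zeta)\,\big[\gamma_n(t)\wedge\Delta\big]\,d\sigma+C\Delta\xi.\tag{5.8}$$

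*Proof.* Let $\alpha:=|[v_{t'}]|/\zeta\in[0,1]$. By concavity and the activation energy,
$$G_n(\gamma_n(t_0))\ge\alpha\,G_n(\zeta)+c\,(1-\alpha)\quad\text{on }K_n(t_0).\tag{5.9}$$
By (5.2) and (5.3), $\int\alpha\,G_n(\zeta)\,d\sigma\succeq g_{\rm hom}(\zeta)$. Integrating (5.9) and using (5.4), we find
$$\int_{K_n(t_0)}(1-\alpha)\,d\sigma\preceq C\xi.$$
Inequality (5.9) also gives $G_n(\zeta)\le G_n(\gamma_n(t_0))+C(1-\alpha)$ on $K_n(t_0)$. Together with (5.4) and $\gamma(t_0)-\zeta\le\xi$, this proves (5.7) for any $S\subset K_n(t_0)$.

For $E_\lambda:=\{v_{t'}>\lambda\}$ the coarea formula gives
$$\frac1\zeta\int_0^\zeta\sigma(K_n(t_0)\setminus\partial^*E_\lambda)\,d\lambda=\int_{K_n(t_0)}(1-\alpha)\,d\sigma,$$
$$\frac1\zeta\int_0^\zeta\sigma(\partial^*E_\lambda\setminus K_n(t_0))\,d\lambda=\frac{r^{1-d}}\zeta\int_{Q_r}|\nabla v_{t'}|\,dy.$$
By Chebyshev's inequality there is $\lambda\in(\zeta/3,2\zeta/3)$ at which both integrands are at most seven times their means. The set $E:=E_\lambda$ satisfies (5.5) and (5.6). In particular $\chi_E$ approaches the half-cube.

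We turn to (5.8). By (4.1) and continuity, it suffices to prove it with $\gamma(t)$ replaced by $s:=\zeta(\tau)$, where $\tau\in I$, $\tau\le t$, and $s>\Delta$. Let $v:=v_\tau$ and
$$z_1:=(v-s+\Delta)^+\chi_E,\qquad z_2:=\Delta\,\chi_E+(v\wedge\Delta)\,\chi_{Q_r\setminus E}.$$
Both $z_1/\Delta$ and $z_2/\Delta$ approach the half-cube. Let $v^{\rm in}$ and $v^{\rm out}$ be the traces of $v$ on $\partial^*E$ from inside and from outside $E$. On $\partial^*E$,
$$|[z_1]|+|[z_2]|=2\Delta-(s-v^{\rm in})\wedge\Delta-v^{\rm out}\wedge\Delta\le2\Delta-(s-\gamma_n(t))^+\wedge\Delta.$$

Outside $\partial^*E$, the set $E$ has density $0$ or $1$ at $\mathcal H$-a.e. point. There at most one of $z_1,z_2$ jumps, and by at most $\gamma_n(t)\wedge\Delta$. The gradients are negligible by (5.3).

We add the inequalities (5.2) for $z_1/\Delta$ and $z_2/\Delta$, with $a=g(\zeta)$. By (5.6) and (5.7), $\int_{\partial^*E}G_n(\zeta)\,d\sigma\preceq g_{\rm hom}(\zeta)+C\xi$. The terms $2\Delta g_{\rm hom}(\zeta)$ cancel, and (5.8) remains. ∎

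Let $G(s):=\vartheta(t_0)\cdot g(s)$. Applying (5.2) to $\chi_E$, and using (5.1), (5.6), and (5.7), we obtain
$$\vartheta(t_0)\cdot a\ge\varphi(a)\ \text{ for all }a\in(0,\infty)^m,\qquad\vartheta(t_0)\cdot g(\zeta)\le\varphi(g(\zeta))+C\xi.\tag{5.10}$$
For $t\in I$ with $t\ge t_0$ we introduce three errors:
$$N(t):=\overline{\lim}\int_{K_n(t)\setminus S}G_n(\gamma_n(t))\,d\sigma,\qquad L(t):=\overline{\lim}\int_S\big(G_n(\gamma(t))-G_n(\gamma_n(t))\big)^+d\sigma,$$
$$Y(t):=\psi(t)-G(\gamma(t)).$$
They measure the energy spent away from $S$, the energy saved on $S$, and the deviation from the law $G$. By (5.4), (5.6), (5.7), and (5.10),
$$N(t_0)+L(t_0)+Y(t_0)^+\le C\xi.\tag{5.11}$$

The next lemma transfers an additional opening to $S$. It is essential that its error is proportional to $\Delta$.

**Lemma 5.3.** *For $t\in I$ with $t\ge t_0$, and for $\Delta\ge0$,*
$$h^t(\gamma(t)+\Delta)\le G(\gamma(t)+\Delta)-G(\gamma(t))+C\Delta\,(N(t)+\xi).$$

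*Proof.* Fix $0<\rho<\gamma(t)$, and choose $\tau\in I$ with $\tau\le t$ and $\zeta(\tau)>\gamma(t)-\rho$. Put
$$\Delta':=\Delta+3\rho,\qquad z:=u_n(\tau)+\Delta'\chi_E\,e_\tau.$$
For fixed $r$, every limit point of $z$ in $\mathcal X(Q_r)$ has the form $\bar z=u(\tau)+\Delta'\chi_{\bar E}\,e_\tau$.

Consider the points of $K\cap Q_r$ at which the traces of $u(t')$ and $u(\tau)$ differ from their values at $x$ by less than $(\rho\wedge\zeta)/4$. Their $\sigma$-measure tends to $1$ as $r\to0$. At these points $\chi_{\bar E}$ has traces $1$ and $0$, by (5.5). Hence $|[\bar z]|>\gamma(t)+\Delta+\rho$ there.

We use Remark 2.2(i), the monotonicity of $h^{t,\delta}$, and the Lebesgue property at a rational opening between $\gamma(t)+\Delta$ and $\gamma(t)+\Delta+\rho$. We obtain
$$h^{t,\delta}(\gamma(t)+\Delta)\preceq\int_{J_z}\kappa_n^{t,\delta}(\cdot,|[z]|)\,d\sigma\preceq C\delta+\int_S\big(G_n(\gamma_n(t)+\Delta')-G_n(\gamma_n(t))\big)\,d\sigma.$$
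The second inequality follows from $|[z]|\le\gamma_n(t)+\Delta'\chi_{\partial^*E}$ and from (5.6).

By (5.8) with $\rho$ in place of $\Delta$,
$$\sigma\big(S\cap\{\gamma_n(t)\le\gamma(t)-\rho\}\big)\preceq C(N(t)+\xi),$$
with $C$ independent of $\rho$. On this part of $S$ the integrand is at most $C\Delta'$, because $\gamma_n(t)>0$ on $S$. On the rest of $S$ it is at most $G_n(\gamma(t)-\rho+\Delta')-G_n(\gamma(t)-\rho)$, by concavity. Since $S\subset K_n(t_0)$, (5.1) gives
$$h^{t,\delta}(\gamma(t)+\Delta)\le C\delta+G(\gamma(t)-\rho+\Delta')-G(\gamma(t)-\rho)+C\Delta'(N(t)+\xi).$$
We let $\delta\to0$ and then $\rho\to0$. ∎

We now compare the energy saved on $S$ with the energy spent elsewhere.

**Lemma 5.4.** *For $t_0\le s\le t$ in $I$,*
$$N(t)\le Y(t)+L(t)+C\xi,\qquad L(t)\le L(s)+q\big(\zeta,\gamma(s),\gamma(t)\big)\,N(t)+C\xi.$$

*Proof.* By (5.1) and (5.6), $\int_SG_n(\gamma(t))\,d\sigma\succeq G(\gamma(t))-C\xi$. The first inequality follows by splitting $\int G_n(\gamma_n(t))\,d\sigma$ into its parts on $S$ and off $S$.

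For the second let $\Delta:=\gamma(t)-\gamma(s)$. If $\Delta=0$, then $L(t)\le L(s)$. Otherwise put $y:=(\gamma(t)-\gamma_n(t))^+\wedge\Delta$. Let $\lambda_1$ and $\lambda_2$ be the maximum and the minimum in (3.3), so that $q=\lambda_1/\lambda_2$.

Since $\gamma_n(t)\ge\gamma_n(s)$, on $S$ we have
$$\big(G_n(\gamma(t))-G_n(\gamma_n(t))\big)^+\le\big(G_n(\gamma(s))-G_n(\gamma_n(s))\big)^++G_n(\gamma(t))-G_n(\gamma(t)-y).$$
By concavity,
$$G_n(\gamma(t))-G_n(\gamma(t)-y)\le\frac y\Delta\big(G_n(\gamma(t))-G_n(\gamma(s))\big)\le\lambda_1\frac y\Delta\,G_n(\zeta).$$
On $K_n(t)\setminus S$, concavity also gives
$$\lambda_2\,\frac{\gamma_n(t)\wedge\Delta}\Delta\,G_n(\zeta)\le\frac{\gamma_n(t)\wedge\Delta}\Delta\,G_n(\Delta)\le G_n(\gamma_n(t)).$$
The claim follows from (5.8) multiplied by $\lambda_1/\Delta$, since $\lambda_1\le C$. ∎

*Proof of Theorem 5.1.* If $\gamma(t)=0$, then (4.9) gives $\psi(t)\le X_l$ for large $l$. Hence $\psi(t)=0$.

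As $l\to\infty$ we have $\xi\to0$ and $\zeta\to\beta$, while $t_0$ does not increase. Therefore $\vartheta(t_0)$ decreases to a limit $p$, which is a Borel function of $x$. By (5.10), $p\in\partial\varphi(g(\beta+))$. This is (H1).

Now suppose that $x\in K(\bar t)$ is regular up to time $\bar t\in I$. Take $l$ so large that $\bar t\in\mathcal P_l$, and let $\mathcal T:=\mathcal P_l\cap[t_0,\bar t]$.

*Step 1.* We claim that there is $q_0\in[\frac12,1)$ such that, for all large $l$,
$$q\big(\zeta,\gamma(\hat t),\gamma(t)\big)\le q_0\qquad\text{for every }t\in\mathcal T\setminus\{t_0\}.$$
Otherwise, along a subsequence, some pairs $(\gamma(\hat t),\gamma(t))$ converge to a pair $(s,s')$ with $q(\beta,s,s')\ge1$. Then $s<s'$, and both belong to $R(\bar t,x)$. No value $\gamma(\tau)$ with $\tau\in I$ lies in $(s,s')$, because $\tau$ eventually belongs to $\mathcal P_l$ and cannot lie between consecutive points. So $(s,s')$ is a large gap, which is a contradiction.

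*Step 2.* By uniform continuity there is $\rho>0$, independent of $l$, such that $q(\zeta,s,s')\le\frac12$ whenever $0\le s'-s\le\rho$ and $s'\le6M$.

Call a pair $s<t$ in $\mathcal T$ a *move* if $s=\hat t$ or $\gamma(t)-\gamma(s)\le\rho$. For every move, Lemma 5.4 gives
$$N(t)+L(t)\le\frac C{1-q_0}\big(Y(t)^++L(s)+\xi\big).$$
Every $t\in\mathcal T$ can be reached from $t_0$ in at most $12M/\rho+2$ moves. Indeed, alternate the longest move with increment at most $\rho$ and a single step; each such pair increases $\gamma$ by more than $\rho$. Starting from (5.11), we obtain
$$N(t)+L(t)\le C\,Z(t),\qquad\text{where }Z(t):=\xi+\max\{Y(\tau)^+:\tau\in\mathcal T,\ \tau\le t\}.\tag{5.12}$$

*Step 3.* Since $\zeta(\tau)\le\gamma(\tau)$, Lemma 5.3 and (5.12) give, for $\tau\in\mathcal T\setminus\{t_0\}$,
$$h^{\hat\tau}(\zeta(\tau))\le G(\gamma(\tau))-G(\gamma(\hat\tau))+C\big(\gamma(\tau)-\gamma(\hat\tau)\big)Z(\hat\tau).$$
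We sum over $\tau$ and use (4.9) and (5.11). For every $t\in\mathcal T$ we get
$$Z(t)\le C\xi+C\sum_{\tau\in\mathcal T,\ t_0<\tau\le t}\big(\gamma(\tau)-\gamma(\hat\tau)\big)Z(\hat\tau).$$
The increments of $\gamma$ add up to at most $6M$. The discrete Gronwall inequality therefore gives $Z(\bar t)\le C\xi$.

By (5.12) and the first inequality of Lemma 5.4, $N(\bar t)+|Y(\bar t)|\le C\xi$. Moreover $|\vartheta(\bar t)-\vartheta(t_0)|\le CN(\bar t)$, by (5.1). Letting $l\to\infty$ we obtain the two equalities in the statement. The bound on $h^{\bar t}$ follows from Lemma 5.3 and the monotonicity of $h^{\bar t}$. ∎

## 6. Homogenisation of quasistatic crack growth

We first state the result for a deterministic medium.

**Theorem 6.1.** *Let $(\mathbb A,b)$ be homogenisable, let $\varepsilon_n\to0$ and $\eta_n\to0$, and let $(u_n,\gamma_n)$ be $\eta_n$-evolutions for $\mathcal E_{\varepsilon_n}$. Along a subsequence the conclusions of Theorem 4.1 hold, and there is a function $p$ satisfying (H1) with the following properties.*

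*(a) For every $t\in[0,T]$, at $\mathcal H$-a.e. point of $K(t)$ that is regular up to time $t$,*
$$\vartheta(t)=p\qquad\text{and}\qquad\psi(t)=p\cdot g(\gamma(t)).$$
*Both $\vartheta(t)$ and $\psi(t)$ vanish $\mathcal H$-a.e. on $K\setminus K(t)$.*

*(b) Suppose that the laws are compatible or, more generally, that $\mathcal H$-a.e. point of $K$ is regular up to time $T$. Then $(u,\gamma,p)$ is a homogenised evolution, and for every $t$*
$$G_n(\gamma_n(t))\,\mathcal H\overset{*}{\rightharpoonup}p\cdot g(\gamma(t))\,\mathcal H\llcorner K(t),\qquad b_n\,\mathcal H\llcorner K_n(t)\overset{*}{\rightharpoonup}p\,\mathcal H\llcorner K(t).$$

*In particular, for compatible laws a homogenised evolution exists for every loading $w$ as in Section 3.*

*Proof.* For $t\in I$, part (a) follows from Theorem 5.1 and (4.5). Let $t\notin I$. Then $\Psi$ is continuous at $t$, so by (4.5) the densities $\psi(s)$ and $\vartheta(s)$ increase to $\psi(t)$ and $\vartheta(t)$ as $s\uparrow t$ in $I$. Moreover $\gamma(s)\uparrow\gamma(t)$ and $K(s)\uparrow K(t)$. A point of $K(s)$ that is regular up to time $t$ is also regular up to time $s$. This proves (a).

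Under the hypothesis of (b), the convergences and (H3) follow from (a), (4.3), and (4.4). To prove (H2) for $t\in I$, we start from Lemma 4.3. We bound $h^t$ by Theorem 5.1 on $J_v\cap K(t)$, and by Lemma 4.2 on $J_v\setminus K(t)$.

For $t\notin I$ we apply (H2) at times $s\in I$ to $v+w(s)-w(t)$, and let $s\uparrow t$. The volume terms converge by Lemma 4.5, and the surface terms by dominated convergence. The last assertion follows from Proposition 3.3. ∎

We now pass to random media. Let $(\Omega,\mathcal F,P)$ be a probability space with an ergodic group $(\tau_z)_{z\in\mathbb Z^d}$ of measure-preserving maps. Let $\mathbb A(\omega,y)$ and $b(\omega,y)$ be $\mathcal F\otimes\mathcal B(\mathbb R^d)$-measurable and satisfy (3.1). We assume that
$$\mathbb A(\omega,y+z)=\mathbb A(\tau_z\omega,y),\qquad b(\omega,y+z)=b(\tau_z\omega,y)$$
for all $\omega$, $y$, and $z\in\mathbb Z^d$. Periodic media correspond to a space $\Omega$ with one point.

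**Theorem 6.2.** *There are a deterministic matrix $\mathbb A_{\rm hom}$, a deterministic function $\varphi$, and a set $\Omega'$ of probability one, such that the conclusions of Theorem 6.1 hold for every $\omega\in\Omega'$. The set $\Omega'$ does not depend on the laws, the body, the loading, or the sequences $\varepsilon_n$ and $\eta_n$.*

*Proof.* By [8, Section 3.2], for stationary ergodic integrands the volume and surface cell formulas have almost sure limits. These limits exist for all centres and normals simultaneously, do not depend on the centre, and are deterministic.

We apply this to $\mathbb A$ and to the surface integrands $a\cdot b$ with $a$ rational. These integrands do not depend on the jump, so by passing to level sets the surface cell problem reduces to (3.2). The infimum in (3.2) is monotone and one-homogeneous in $a$. Hence the limit exists for all $a\in(0,\infty)^m$ on the same set of full probability. The medium is therefore almost surely homogenisable. ∎

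**Remark 6.3.** By (H1), $p\cdot g(s)\ge g_{\rm hom}(s,\nu_K)$ for all $s>0$, with equality if and only if $p\in\partial\varphi(g(s),\nu_K)$. The law (1.2) is thus never weaker than the static one.

Where $\varphi(\cdot,\nu)$ is differentiable, $p$ is determined by $\beta$ and $\nu$. For two phases and fixed $\nu$, concavity shows that this fails for at most countably many values of the ratio $g_1(\beta+)/g_2(\beta+)$.

We conclude by showing that the dependence on $\beta$ really occurs.

**Proposition 6.4.** *There is a periodic laminate with compatible laws for which no function $g_{\rm eff}(s,\nu)$ satisfies $\psi(t)=g_{\rm eff}(\gamma(t),\nu_K)$ for all limits of exact evolutions.*

*Proof.* Let $k=1$ and $\mathbb A={\rm Id}$. Let the layers be orthogonal to $e_1$, and let them carry alternately the laws
$$g_1(s)=3+2(s\wedge1),\qquad g_2(s)=4\qquad(s>0).$$
These are compatible by Lemma 3.6(a). Take
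$$B=(0,\ell)\times(0,1)^{d-1},\qquad A=(-1,\ell+1)\times(0,1)^{d-1},\qquad w(t,x)=t\,\big((x_1/\ell)^+\wedge1\big),\qquad T=3.$$

We consider displacements with slope $(t-s(t))/\ell$ in $B$ and with one jump, of size $s(t)$, on a cross-section near $x_1=\ell/2$ contained in phase $i$. Their energy is $F_i(t,s(t))$, where
$$F_i(t,s):=\frac{(t-s)^2}{2\ell}+g_i(s).$$
We make two choices.

- For $\ell=1/54$ we take $i=1$. We set $s(t)=0$ for $t\le10/27$, $s(t)=t-2\ell$ for $10/27<t\le1+\ell$, and $s(t)=t$ afterwards.
- For $\ell=1$ we take $i=2$. We set $s(t)=0$ for $t\le2\sqrt2$, and $s(t)=t$ afterwards.

In both cases $s(t)$ is non-decreasing and minimises $F_i(t,\cdot)$ on $[0,\infty)$. The minimum value is Lipschitz in $t$, and its derivative $(t-s(t))/\ell$ is the power of the load. So (E1) holds and (E3) is an equality with $\eta=0$.

By slicing, it suffices to check (E2) on lines parallel to $e_1$. The current energy never exceeds $5$, and two cracks on a line cost at least $6$. Once the crack exists, stability therefore follows from the minimality of $s(t)$.

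Before that time we must also exclude a single crack in the other phase. In the short bar the energy is at most $100/27<4$, so phase 2 is excluded. In the long bar $F_1(t,s)\ge t^2/2$ for all $s>0$ and $t\le2\sqrt2$, so phase 1 is excluded.

Both families are thus exact evolutions for every small $\varepsilon$. At time $3$ both limits have a flat crack with normal $e_1$ and maximal opening $3$. The dissipated energy per unit area is $5$ in the first case, where $\beta=1/3$. It is $4=g_{\rm hom}(3,e_1)$ in the second, where $\beta=2\sqrt2$. ∎
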